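\documentclass[preprint,aps,showpacs,showkeys,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Exact Scaling of the Ising Critical Temperature on z-Preserving and
Watts-Strogatz Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the Ising critical temperature moves when a small fraction
$p$ of the bonds of a $d$-dimensional lattice is rewired, by either the
$z$-preserving or the Watts-Strogatz algorithm. For every $d\ge2$ we prove that
the critical coupling obeys $\kappa p\,\chi(K_c(p)-\lambda p)\to1$, where $\chi$
is the susceptibility of the regular lattice and $\kappa,\lambda$ are explicit
constants. We also prove that the shortcuts outweigh the loss of lattice bonds
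in every dimension. The exponent in $\Delta T_c\sim p^s$ is therefore $s=4/7$ in
2-D, $s=1/\gamma$ in 3-D (given that the susceptibility exponent $\gamma$
exists) and $s=1$ in four or more dimensions. These values replace the Monte
Carlo estimates $0.50$, $0.698$ and $0.75$. In 2-D we obtain the amplitude and
the first correction exactly, and find that the two rewiring models agree to
both orders once $p$ is rescaled by $3(\sqrt2-1)$.
\end{abstract}

\pacs{89.75.Hc, 89.75.Da, 64.60.Fr, 05.50.+q}

\keywords{Ising; scaling; small-world; correlation inequalities}

\maketitle

\section{Introduction}
\label{sec:introduction}

A small-world network~\cite{WS} is made from a regular lattice by redirecting a
few bonds to distant sites. The Ising model is a natural probe of what this does
to collective behaviour, since much is known about its transition on the
unperturbed lattice. The first quantity to understand is the shift
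$\Delta T_c=T_c(p)-T_c(0)$ caused by rewiring a fraction $p$ of the bonds.

We give a configuration of spins $S_x=\pm1$ the weight
\begin{equation}
\exp\Big(K\sum_{xy}S_xS_y+h\sum_xS_x\Big),\qquad K=1/k_BT,
\end{equation}
where the first sum runs over the edges of a rewired periodic lattice of $L^d$
sites. With an overline for the average over networks and $o$ a fixed site, the
spontaneous magnetization and critical coupling are
\begin{equation}
m(K,p)=\lim_{h\downarrow0}\limsup_{L\to\infty}\ov{\av{S_o}},\qquad
K_c(p)=\inf\{K:m(K,p)>0\}.
\end{equation}
Our proofs apply equally with $\liminf$. We write $K_c=K_c(0)$.

Herrero~\cite{Herrero} simulated Watts-Strogatz (W-S) rewiring, fitted
$\Delta T_c\sim p^s$, and proposed $s=1/\nu d$. Hawick and James~\cite{HJ}
introduced a rewiring that preserves the coordination number $z=2d$ of each site.
From larger systems they estimated $s\approx0.50$, $0.698$ and $0.75$ for
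$d=2,3,4$, and they reported that the two models agree after $p$ is rescaled by a
factor of two.

The closest theoretical work concerns links that are \emph{added} to an intact
lattice. For that case Hastings~\cite{Hastings} predicted $s=1/\gamma$ by a
scaling argument, which he also compared with Herrero's data. Ostilli and
Mendes~\cite{OM} developed an effective field theory in which the critical line
is fixed by the lattice susceptibility. The exponent $1/\gamma$, and the idea of
balancing $p$ against $1/\chi$, are due to these authors. Exact solutions exist
for chains~\cite{Lopes}, trees~\cite{Lyons} and locally tree-like
graphs~\cite{DM}, but they do not cover lattices with $d\ge2$.

Rewiring raises two further problems. Each shortcut costs a lattice bond, and
dilution lowers $T_c$ by an amount of order $p$~\cite{Harris}. Above four
dimensions the gain is also of order $p$, so scaling does not even fix the sign
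of $\Delta T_c$. In addition, $z$-preserving shortcuts come in parallel pairs.
They close loops, and distant regions feed back on the local couplings. In this
paper we treat both effects rigorously.

On the regular lattice with $K<K_c$, let $\chi(K)=\sum_x\av{S_0S_x}$ and
$t=\tanh K$, and let $\varepsilon(K)$ be the nearest-neighbour correlation. Put
\begin{equation}
c=\frac{\varepsilon-t}{1-t\varepsilon},\qquad r=\frac{1+tc}{1+t}.
\end{equation}
We shall see that $c$ is the correlation across a deleted bond. Define
\begin{equation}
\begin{array}{l|ccc}
 & \kappa & \lambda & \theta\\ \hline
z\mbox{-preserving}\ &\ \dfrac{2d\,t\,r^2}{1+t^2c^2}\rule{0pt}{4.5ex}\ &
\ \dfrac{t(1-t^2c^2)}{(1-t^2)(1+t^2c^2)}\ &\ \dfrac{(1-c)(1-tc)}{(1+c)(1+tc)}\\[3ex]
\mbox{W-S} & 2d\,t\,r & \dfrac{t(1+tc)}{1-t^2} & \dfrac{1-c}{(1+c)(1+t)}
\end{array}
\label{eq:constants}
\end{equation}
We write $\kappa(K)$ and $\lambda(K)$ for these functions. Without an argument,
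$\kappa,\lambda,\theta$ denote their limits as $K\uparrow K_c$. Our main result
is the following.

\medskip\noindent\textbf{Theorem.} {\em Let $d\ge2$. For either rewiring model,
as $p\to0$,
\begin{equation}
\kappa\,p\;\chi\big(K_c(p)-\lambda p\big)=1+o(1).
\label{eq:main}
\end{equation}
For $d=2$ the error is $O(p^{4/7}\ln(1/p))$. Moreover $\theta<1$,
$K_c(p)<K_c$ for all small $p>0$, and
\begin{equation}
(1-\theta)\kappa-o(1)\le\frac1{p\,\chi(K_c(p))}\le\kappa+o(1).
\label{eq:main2}
\end{equation}}

Here $\kappa$ measures the gain from the shortcuts and $\lambda$ the loss from the
broken bonds. The loss cancels at most a fraction $\theta$ of the gain.

Section~\ref{sec:method} develops the inequalities that we need, and
section~\ref{sec:rewiring} defines the networks and their local structure. In
section~\ref{sec:results} we prove the theorem and extract the exponents and
amplitudes. Section~\ref{sec:conclusions} notes what remains open.

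\section{Analytical Method}
\label{sec:method}

Throughout, $K$ is below and close to $K_c$, and $p$ is small. Unless stated
otherwise, $h=0$ and $C$ is a constant that depends only on $d$ and may change
from line to line. States on infinite graphs are limits with free boundaries. A
subscript $K$ on a bracket denotes the regular lattice, and superscripts list
deleted bonds. We write $S_A=\prod_{x\in A}S_x$ and
$\av{f;g}=\av{fg}-\av f\av g$. For a bond $b=xy$ we put $S_b=S_xS_y$ and
$\bar S_b=(S_x+S_y)/2$. A fixed reference bond is called $e$.

\subsection*{Standard Inequalities}

We use the following facts about ferromagnets.
\begin{enumerate}
\item Griffiths~\cite{Griffiths}: $\av{S_A}$ is non-negative and increases with
all couplings and non-negative fields.
\item Ginibre~\cite{Ginibre}: for two independent copies $S,S'$, any product of
factors $S_A\pm S'_A$ has non-negative mean.
\item GHS~\cite{GHS}: in fields $h_x\ge0$,
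$\av{S_o}\le\sum_xh_x\av{S_oS_x}_{h=0}$.
\item Lebowitz~\cite{Lebowitz}:
$\av{S_iS_j;S_xS_y}\le\av{S_iS_x}\av{S_jS_y}+\av{S_iS_y}\av{S_jS_x}$.
\item On the regular lattice with $K<K_c$ the Gibbs state is unique and
correlations decay exponentially, while $\chi\to\infty$ as
$K\uparrow K_c$~\cite{ABF}. Also $\av{S_0S_x}_K\to0$ as $|x|\to\infty$, uniformly
in $K<K_c$. This follows from the exact solution for $d=2$~\cite{Onsager} and
from the infrared bound for $d\ge3$~\cite{FSS}.
\end{enumerate}

\subsection*{Single-Bond Identities}

Call $u_b=\tanh J_b$ the strength of a bond with coupling $J_b$. Let
$c_b=\av{S_b}^b$ and $\phi_x(u)=u/(1+xu)$. Restoring $b$ multiplies the weight by
a constant times $1+u_bS_b$. Since $\bar S_bS_b=\bar S_b$, this gives
\begin{align}
\av f&=\av f^b+\phi_{c_b}(u_b)\,\av{f;S_b}^b,\label{eq:one}\\
\av{f\bar S_b}&=\frac{1+u_b}{1+u_bc_b}\,\av{f\bar S_b}^b.\label{eq:two}
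\end{align}
Taking $f=S_b$ in (\ref{eq:one}) shows that $c(K)=\av{S_e}^e_K$. Hence $c(K)$ is
increasing, and $c\ge t^3>0$ because $e$ lies on a plaquette. In particular
$\theta<1$. If no coupling on the lattice exceeds $K$, then every $c_b$ is at
most $c=c(K)$.

\medskip\noindent\textbf{Lemma 1.} {\em Lowering one coupling by $\Delta$
multiplies $\av{S_A;S_b}$ by at most $e^{2\Delta}$.}

\noindent{\em Proof.} Let $b'$ be the bond that is lowered. In terms of two
copies of the lowered system, the original covariance equals
\[
\tfrac12\big\langle(S_A-S'_A)(S_b-S'_b)\,e^{\Delta(S_{b'}+S'_{b'})}\big\rangle
\big/\av{e^{\Delta S_{b'}}}^2 .
\]
Expand the exponential in the numerator. By Ginibre's inequality the numerator is
at least its leading term, which is the lowered covariance. The denominator is at
most $e^{2\Delta}$. \qed

\medskip
Put $\Gamma_b(K)=\av{S_e;S_b}_K$. Equation~(\ref{eq:one}) and Lemma~1 give, for
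$b\ne e$,
\begin{equation}
0\le c(K)-\av{S_e}_K^{e,b}\le C\,\Gamma_b(K),
\label{eq:pair}
\end{equation}
and the same bound holds for $\av{S_b}_K^{e,b}$. These errors will be collected in
\begin{equation}
E(K)=1+\sup_{K'\le K}\sum_b\av{\bar S_e\bar S_b}_K\,\Gamma_b(K').
\end{equation}
The Lebowitz inequality gives $E\le1+C\sum_b\av{\bar S_e\bar S_b}_K^3$. Since
$\sum_b\av{\bar S_e\bar S_b}_K=d\chi$, fact 5 implies
\begin{equation}
E(K)=o(\chi(K))\qquad\mbox{as }K\uparrow K_c.
\label{eq:E}
\end{equation}

\subsection*{Growth of the Susceptibility}

The Lebowitz inequality gives $\chi'\le2d\chi^2$. This is too weak to decide the
competition between shortcuts and dilution in the $z$-preserving model, so we
sharpen it.

\medskip\noindent\textbf{Lemma 2.} {\em For $K<K_c$,
\begin{equation}
-\frac{d\chi^{-1}}{dK}\le D(K):=2d\,\frac{1-\varepsilon}{1+\varepsilon}
=2d\,\frac{(1-t)(1-c)}{(1+t)(1+c)} .
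\end{equation}}

\noindent{\em Proof.} Work first on a finite set of sites $V$, and fix a bond
$b=xy$. Let $\av\cdot_\pm$ and $Z_\pm(V)$ be the state and partition function
with $S_x=1$ and $S_y=\pm1$. We claim that
\begin{equation}
\av{S_i;S_j}_+\le\av{S_i;S_j}_- .
\label{eq:cov}
\end{equation}
Take two copies, and set $\sigma=(S+S')/2$ and $q=(S-S')/2$. At each site exactly
one of $\sigma,q$ is non-zero, and $q_x=q_y=0$. A bond $kl$ has weight
$e^{2K\sigma_k\sigma_l}e^{2Kq_kq_l}$, and $\av{S_i;S_j}_\pm=2\av{q_iq_j}_\pm$.

Write $e^{2Kq_kq_l}=1+(e^{2Kq_kq_l}-1)$ and expand the product over bonds. Let
$\Cl$ be the component of $i$ among the bonds that take the second term. In a
non-zero contribution $q=\pm1$ and $\sigma=0$ on $\Cl$. Thus $x,y\notin\Cl$, and
bonds leaving $\Cl$ have weight one. Summing over the remaining sites gives
\[
\av{S_i;S_j}_\pm=\sum_{\Cl}w(\Cl)\,
\big[Z_\pm(V\setminus\Cl)/Z_\pm(V)\big]^2 ,
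\]
where $w(\Cl)$ does not depend on the sign $\pm$. If $j\notin\Cl$ the
contribution vanishes under $q\to-q$ on $\Cl$. Otherwise $w(\Cl)\ge0$, because
each factor $(\cosh2K-1)+q_kq_l\sinh2K$ has non-negative coefficients. Finally,
$Z_-/Z_+=(1-\av{S_b})/(1+\av{S_b})$ can only increase when $\Cl$ is removed. This
proves (\ref{eq:cov}).

Now let $m_i^\pm=\av{S_i}_\pm=(\av{S_iS_x}\pm\av{S_iS_y})/(1\pm\av{S_b})$. By
spin reversal and (\ref{eq:cov}),
\[
\av{S_iS_j;S_b}=\frac{1-\av{S_b}^2}2\big(\av{S_iS_j}_+-\av{S_iS_j}_-\big)
\le\frac{1-\av{S_b}^2}2\big(m_i^+m_j^+-m_i^-m_j^-\big).
\]
Pass to the infinite lattice, set $i=0$, and sum over $j$ and $b$. The left side
sums to $\chi'$, the sum being locally uniformly convergent by facts 4 and 5. On
the right, $\sum_jm_j^-=0$, $\sum_jm_j^+=2\chi/(1+\varepsilon)$ and
$\sum_bm_0^+=2d\chi/(1+\varepsilon)$. Hence $\chi'\le D\chi^2$. \qed

\subsection*{Randomly Weakened Bonds}

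Let the bonds of the lattice be independently \emph{normal} (strength $t$) with
probability $1-p$, and \emph{weak} (a random strength in $[0,t]$) with
probability $p$. We compare this system with the regular lattice. Let $u_*=t^2c$
in the $z$-preserving case and $u_*=0$ in the W-S case, and define
\begin{equation}
\ell(u,x)=\frac{\phi_x(u)-\phi_x(u_*)}{(1-u^2)\,\phi_x'(u)}
=\frac{(u-u_*)(1+ux)}{(1+u_*x)(1-u^2)} .
\end{equation}
In both cases $\ell(t,c)=\lambda(K)$. For $u_*=0$ this is the slope found by
Harris for dilution~\cite{Harris}. The use of Jensen's inequality below follows
the idea of~\cite{Jensen}. Our small parameter is
\begin{equation}
\omega=p+c(K)-c(K-C_0p),
\end{equation}
where $C_0$ is a sufficiently large constant.

\medskip\noindent\textbf{Lemma 3.} {\em Let $F$ be a finite set of bonds.

(a) There is a constant $C_1$ such that
$\ov{\av{S_A}^F}\ge\av{S_A}^F_{K-C_1p}$.

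(b) Suppose that the weak strengths lie in $[0,u_*]$ and have mean at least
$u_*-\omega$. Then there are $K^\pm\in[K-C_1p,K]$, independent of $A$ and $F$,
with $|K^\pm-K+\lambda(K)p|\le Cp\omega$ and
\begin{equation}
\ov{\av{S_A}^F}\ge\av{S_A}^F_{K^-},\qquad\ov{\av{S_A}}\le\av{S_A}_{K^+}.
\end{equation}}

\noindent{\em Proof.} {\em Lower bounds.} Define $t^-=\tanh K^-$ by
$\phi_c(t^-)=\ov{\phi_c(u_b)}$. For $x\le c$ we have
$\phi_x=\phi_c/[1-(c-x)\phi_c]$, which is a convex function of $\phi_c$. Thus
$\ov{\phi_x(u_b)}\ge\phi_x(t^-)$. In (\ref{eq:one}) the quantities $c_b\le c$ and
$\av{S_A;S_b}^b\ge0$ do not depend on $u_b$. Replacing $u_b$ by $t^-$ therefore
cannot raise the average of $\av{S_A}^F$. Do this for each bond of a finite box
in turn, and let the box grow.

In all cases $\phi_c(t^-)\ge(1-p)\phi_c(t)$, which gives (a). Under the
hypothesis of (b), $\phi_c(t^-)=\phi_c(t)-p[\phi_c(t)-\phi_c(u_*)]+O(p\omega)$.
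This gives the estimate on $K^-$.

{\em Upper bound.} By Griffiths' inequality we may give every weak bond the
strength $u_*$, and make all bonds outside a finite set $\Omega$ normal. Fix
$\mu\in[0,\lambda(K)]$. For $0\le\zeta\le1$, let each bond of $\Omega$ be weak
with probability $\zeta p$, and otherwise have coupling
$K_\zeta=K-(1-\zeta)\mu p$. Let $\Phi(\zeta)=\ov{\av{S_A}}$, and let
$w_b=\av{S_A;S_b}\ge0$, evaluated with $b$ at coupling $K_\zeta$. By
(\ref{eq:one}), making $b$ weak lowers $\av{S_A}$ by
$w_b\,\ell(\tanh K_\zeta,c_b)$. Hence
\begin{equation}
\Phi'(\zeta)=p\sum_{b\in\Omega}
\ov{w_b\,\big[\mu(1-\zeta p)-\ell(\tanh K_\zeta,c_b)\big]},
\label{eq:interp}
\end{equation}
and $\ell(\tanh K_\zeta,c_b)\ge\lambda(K)-C(p+c-c_b)$.

For each $b$ with $\ov{w_b}>0$, reweight the law of the other bonds by $w_b$. By
Lemma~1, the conditional probability that any one of them is weak, given all the
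rest, is at most $e^{2K}p/(1-p)\le Cp$. The reweighted set of weak bonds is
therefore stochastically dominated by an independent set of density $Cp$. Since
$c_b$ decreases when bonds are weakened, part (a) shows that its reweighted mean
is at least $c(K-C_0p)$, provided $C_0$ is large enough. That is,
$\ov{w_b(c-c_b)}\le\omega\,\ov{w_b}$.

It follows that $\Phi'\le0$ for $\mu=\max\{\lambda(K)-C\omega,0\}$, so
$\Phi(1)\le\Phi(0)$. As $\Omega$ grows, $\Phi(0)$ tends to $\av{S_A}_{K^+}$ with
$K^+=K-\mu p$, by uniqueness of the Gibbs state. We may take
$C_0\ge C_1\ge\max\{1,\lambda(K)\}$. \qed

\section{Rewiring Algorithms}
\label{sec:rewiring}

We use the two algorithms described in~\cite{HJ}, in the form where no bond is
rewired twice and $p$ is the fraction of lattice bonds removed.
\begin{enumerate}
\item Cut each bond independently with probability $p$, and label its two ends
$({\bf A},{\bf B})$ in random order.
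\item For the W-S model, replace each cut bond by a link from {\bf A} to a
uniformly random site.
\item For the $z$-preserving model, pair the cut bonds uniformly at random,
restoring one if their number is odd. Replace each pair $({\bf A},{\bf B})$,
$({\bf C},{\bf D})$ by the links {\bf AC} and {\bf BD}.
\end{enumerate}
Self-links and double links have bounded expected number and play no role.

Seen from $o$, a large network looks like a tree of infinite lattices, which we
call $\G$. (For rings this is shown in~\cite{Local}.) We describe $\G$ through
its \emph{branches}.

In the $z$-preserving model a branch $\B$ begins with a copy of $\mathbb Z^d$
from which an entry bond $e$ has been deleted. Its entry set $I$ consists of the
ends of $e$. Every other bond $b$ is cut with probability $p$. The ends of a cut
bond are linked to the two entry sites of an independent branch $\B_b$, and a
fair coin chooses between the two ways of doing this.

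In the W-S model $I$ is a single site and there are two types of branch. Type 1
has a deleted bond $e$, and $I$ is a random end of $e$. Type 2 has no such bond,
and $I=\{0\}$. In both types every remaining bond is cut with probability $p$,
and a random end of each cut bond is linked to a new branch of type 2. Every site
is also linked to a Poisson number, of mean $dp$, of new branches of type 1.

The graph $\G$ is built in the same way, starting from a lattice that contains
$o$ and has no entry bond. For fixed $R$, the ball of radius $R$ about $o$ in the
finite network can be coupled to that of $\G$ so that they agree with probability
tending to one as $L\to\infty$. To see this, explore the ball one link at a time.
Each link leads to an asymptotically uniform position, which with probability
$1-o(1)$ is far from everything seen so far. The other bonds near that position
are asymptotically independent and cut with probability $p$. In the W-S model the
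binomial numbers of incoming links tend to independent Poisson variables. Only
finitely many links are met, so the errors sum to $o(1)$.

Now sum over the spins of all branches attached to a given lattice. In the W-S
model this contributes only a constant, so a cut bond has strength $0$. In the
$z$-preserving model the branch $\B_b$ contributes a factor proportional to
$1+t^2c_b'S_b$, where $c_b'$ is the correlation between its two entry spins
within $\B_b$. A cut bond then has strength $t^2c_b'<t$, independently for
different $b$. No effective coupling exceeds $K$, so $c_b'\le c$, and Lemma~3(a)
gives $\ov{c_b'}\ge c(K-C_1p)\ge c-\omega$.

In both models, therefore, the spins of one lattice form a system with randomly
weakened bonds that satisfies the hypothesis of Lemma~3(b).

\section{Results and Discussion}
\label{sec:results}

\subsection*{Branching Analysis}

Say that the first lattice of a branch is at level $0$, those linked to it are at
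level $1$, and so on. With $\bar S_I$ the mean of the entry spins, let
\begin{equation}
X_n=\sum_{v\ {\rm at\ level}\ n}\av{\bar S_IS_v}_\B .
\end{equation}
Put $a_n=\ov{X_n}$ for the $z$-preserving model. For the W-S model put
$a_n=a_n^{(1)}+r\,a_n^{(2)}$, where $a_n^{(i)}=\ov{X_n}$ for a branch of type
$i$. Note that $1/2\le r\le1$ and that $a_0$ is finite.

\medskip\noindent\textbf{Lemma 4.} {\em We have $a_{n+1}\ge\Lambda_-a_n$ and
$a_n\le2\Lambda_+^na_0$, where
\begin{equation}
\Lambda_\pm=\kappa(K)\,p\,\chi(K^\pm)\,(1\pm C\omega)\pm Cp\,E(K).
\label{eq:Lambda}
\end{equation}}

\noindent{\em Proof.} We first estimate two sums over one lattice with randomly
weakened bonds. For $b\ne e$ let
\[
Q_b=\av{\bar S_e\bar S_b}^{e,b},\qquad c_e=\av{S_e}^{e,b},\qquad
c_b=\av{S_b}^{e,b},
\]
and let $g(x)=1+c-x$, so that $1\le g\le2$ on $[0,c]$. We claim that
\begin{align}
\sum_{b\ne e}\ov{Q_b}&\ge d\,r^2\chi(K^-)(1-C\omega)-CE,\label{eq:low}\\
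\sum_{b\ne e}\ov{Q_b\,g(c_e)g(c_b)}&\le d\,r^2\chi(K^+)(1+C\omega)+CE.
\label{eq:up}
\end{align}

For (\ref{eq:low}), Lemma~3 gives
$\ov{Q_b}\ge\av{\bar S_e\bar S_b}^{e,b}_{K^-}$. Restore $e$ and $b$ using
(\ref{eq:two}), and bound the two correlations across the deleted bonds by
(\ref{eq:pair}). The result is
$\ov{Q_b}\ge r^2[1-C\omega-C\Gamma_b(K^-)]\av{\bar S_e\bar S_b}_{K^-}$, which we
sum over $b$.

For (\ref{eq:up}), note that $Q_b$ is increasing and $g(c_e)g(c_b)$ is decreasing
in the independent strengths. By Harris's inequality~\cite{HarrisFKG}, the mean
of their product is at most the product of their means. Lemma~3(a) and
(\ref{eq:pair}) give $\ov{g(c_e)g(c_b)}\le1+C\omega+C\Gamma_b(K-C_1p)$. By
(\ref{eq:two}), $Q_b$ is at most $r^2$ times the value of
$\av{\bar S_e\bar S_b}$ with $e$ and $b$ both normal. Lemma~3(b) then gives
$\ov{Q_b}\le r^2(1-p)^{-2}\av{\bar S_e\bar S_b}_{K^+}$. Summing over $b$ proves
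(\ref{eq:up}).

{\em The $z$-preserving model.} Let $v\in\B_b$, with $\B_b$ attached by the links
$xx'$ and $yy'$. Start from the two separated systems and insert the factor
$(1+tS_xS_{x'})(1+tS_yS_{y'})$. By spin reversal in each system,
\begin{equation}
\av{\bar S_eS_v}_\B=\frac{t\,\av{\bar S_eS_x}^{e,b}\av{S_{x'}S_v}_{\B_b}
+t\,\av{\bar S_eS_y}^{e,b}\av{S_{y'}S_v}_{\B_b}}{1+t^2c_bc_b'} .
\label{eq:link}
\end{equation}
The coin at $b$ exchanges $x'$ and $y'$ and leaves the denominator unchanged.
After averaging over it, the numerator is $2tQ_b\av{\bar S_{I_b}S_v}_{\B_b}$,
where $I_b=\{x',y'\}$. The two links thus act through a single channel, and
\begin{equation}
a_{n+1}=2tp\sum_{b\ne e}\ov{\left(\frac{Q_b\,X_n(\B_b)}{1+t^2c_bc_b'}\right)} .
\label{eq:rec}
\end{equation}
Here $(Q_b,c_e,c_b)$ is independent of $(X_n(\B_b),c_b')$. The denominator is at
most $1+t^2c^2$, so (\ref{eq:low}) gives $a_{n+1}\ge\Lambda_-a_n$.

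For the upper bound, let $c'=\av{S_e}_\B$ and $\tilde a_n=\ov{g(c')X_n}$, so that
$a_n\le\tilde a_n\le2a_n$. Deleting $\B_b$ gives $g(c')\le g(c_e)$. Also
\[
\frac{1+t^2c^2}{1+t^2c_bc_b'}\le1+(c-c_b)+(c-c_b')\le g(c_b)\,g(c_b').
\]
Repeating the derivation of (\ref{eq:rec}) with these bounds gives
\[
\tilde a_{n+1}\le\frac{2tp}{1+t^2c^2}\sum_{b\ne e}\ov{Q_b\,g(c_e)g(c_b)}\;
\tilde a_n\le\Lambda_+\tilde a_n .
\]

{\em The W-S model.} A correlation factorises across a single link, with a factor
$t$. Hence $a^{(i)}_{n+1}=\sum_jM_{ij}a^{(j)}_n$, where
\[
M=tp\begin{pmatrix}
d\sum_x\ov{\av{\bar S_eS_x}^e}&\ \sum_{b\ne e}\ov{Q_b}\\[1ex]
d\sum_x\ov{\av{S_0S_x}}&\ \sum_b\ov{\av{S_0\bar S_b}^b}
\end{pmatrix}.
\]
The entry $M_{12}$ is bounded by (\ref{eq:low}) and (\ref{eq:up}). The other
entries follow from Lemma~3 and (\ref{eq:two}) in the same way, with one factor
$r$ for each deleted bond. So $M$ lies entry by entry between the two matrices
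\[
dtp\,\big[\chi(K^\pm)(1\pm C\omega)\pm CE\big]
\begin{pmatrix}r&r^2\\1&r\end{pmatrix}.
\]
The last matrix has left eigenvector $(1,r)$ with eigenvalue $2r$. Therefore
$\Lambda_-a_n\le a_{n+1}\le\Lambda_+a_n$. \qed

\subsection*{Onset of Order}

We now relate the growth of $a_n$ to the magnetization of the finite networks.
In this subsection constants may also depend on $K$ and $p$.

\medskip\noindent\textbf{Lemma 5.} {\em If $\Lambda_+<1$ then $m(K,p)=0$. If
$\Lambda_->1$ and $\Lambda_+<\Lambda_-^2$ then $m(K,p)>0$.}

\noindent{\em Proof.} {\em Disorder.} Apply (\ref{eq:link}), or its single-link
form, with $S_o$ in place of $\bar S_e$. If $\Lambda_+<1$, this gives
\[
\hat\chi:=\ov{\textstyle\sum_v\av{S_oS_v}_\G}\le\chi+C\chi\sum_na_n<\infty .
\]
In the finite network, fix all spins at distance at least $R$ from $o$ to be
$+1$. This can only raise $\av{S_o}$. Each edge $xy$ from distance $R-1$ to
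distance $R$ now acts as a field $K$ at $x$, and we apply GHS. By Griffiths'
inequality, the zero-field correlation $\av{S_oS_x}$ in the ball is at most
$t^{-1}\av{S_oS_y}_\G$. In $\G$ each $y$ has at most $2d+1$ neighbours closer to
$o$. Hence
\[
\limsup_{L\to\infty}\ov{\av{S_o}}\le h\hat\chi+\frac{(2d+1)K}t\,
\ov{\textstyle\sum_{{\rm dist}(o,y)=R}\av{S_oS_y}_\G}.
\]
Letting $R\to\infty$ and then $h\downarrow0$ gives $m=0$.

{\em Order.} We use a second-moment argument, as is standard on
trees~\cite{Lyons}. Let $\Pf$ be the free random-cluster measure of the Ising
model~\cite{Grimmett}, in which $\Pf(x\leftrightarrow y)=\av{S_xS_y}$. Deleting
one edge from the graph changes the probability of any event on the other edges
by a factor of at most two.

Let $W_n$ count the level-$n$ sites of a branch $\B$ that are connected to $I$.
Its mean under $\Pf$ lies between $X_n$ and $2X_n$. Write $\mathbb E$ for the
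mean over both $\Pf$ and the branch. We show that $\mathbb EW_n^2\le Ca_n^2$.

Take two level-$n$ sites $v,v'$, and let $\B'$ be the smallest branch that
contains both. Suppose that it starts at level $k\ge1$. It is joined by at most
two links, which run from its entry set $I'$ to a set $P'$ outside it. If $v$ and
$v'$ are connected to $I$, then $I\leftrightarrow P'$ outside $\B'$, and both
sites are connected to $I'$ inside $\B'$. Deleting the links costs a factor of at
most four and makes these two events independent. By Griffiths' inequality,
\[
\sum_{\B'\ {\rm starting\ at\ level}\ k}
\Pf_{\B\setminus\B'}(I\leftrightarrow P')\le2X_k/t .
\]
Given its type, $\B'$ is independent of $\B\setminus\B'$. Including the case
$k=0$, we obtain
\begin{equation}
\mathbb EW_n^2\le C\sum_{k=0}^na_kU_{n-k}.
\label{eq:second}
\end{equation}
Here $U_j$ is the mean number of pairs of level-$j$ sites of a branch that are
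both connected to $I$ and do not lie in a common smaller branch. In the W-S model
we take the larger value over the two types.

Correlations within one lattice are bounded by those of the regular lattice at
$K<K_c$, so they decay exponentially. This gives $U_0<\infty$. For $j\ge1$ the two
sites lie in distinct branches $\B_1,\B_2$, which are attached to the first
lattice at sets $P_1,P_2$. Each site must be connected to the entry set of its own
branch within that branch. Outside $\B_1\cup\B_2$, the sets $I,P_1,P_2$ must be
connected when each is regarded as a single point.

Deleting at most four links makes these three events independent. The first two
contribute at most $Ca_{j-1}^2$ after summing over the sites and averaging. The
third requires a connection over a lattice distance of at least $(\delta-3)/2$,
where $\delta$ is the diameter of $I\cup P_1\cup P_2$. Its probability is
exponentially small in $\delta$, and so is summable over $P_1$ and $P_2$. Hence
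$U_j\le Ca_{j-1}^2\le Ca_j^2$. Lemma~4 and (\ref{eq:second}) now give
\[
\mathbb EW_n^2\le C\,a_n^2\sum_{k\ge0}\big(\Lambda_+/\Lambda_-^2\big)^k\le Ca_n^2 .
\]

For at least one type of branch, $\mathbb EW_n\ge a_n/2$ for infinitely many $n$.
By the Cauchy-Schwarz inequality, the probability that $W_n>0$ is bounded away
from zero for these $n$. Some entry site $x$ therefore has an infinite cluster
$\Cl_x$ with positive probability.

On a finite graph, a field $h$ reweights $\Pf$ by the increasing function
$\prod_{\Cl}\cosh(h|\Cl|)$, and $\av{S_x}$ is the reweighted mean of
$\tanh(h|\Cl_x|)$. The FKG inequality and passage to the limit give
$\av{S_x}_\B\ge\Pf(|\Cl_x|=\infty)$ for every $h>0$. With positive probability $o$
is linked to the site $x$ of such a branch, and then
$\av{S_o}_\G\ge t\av{S_x}_\B$. So $\ov{\av{S_o}_\G}$ has a positive lower bound
that does not depend on $h>0$. Finally, restricting the finite network to balls
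about $o$ gives $\liminf_L\ov{\av{S_o}}\ge\ov{\av{S_o}_\G}$. Thus $m>0$. \qed

\subsection*{$p$-Dependence of the Transition}

We can now prove the theorem. Substitution in (\ref{eq:constants}) shows that,
for both models,
\begin{equation}
\lambda\,D(K_c)=\theta\,\kappa ,
\label{eq:balance}
\end{equation}
where $c$ and $D$ at $K_c$ are understood as limits from below. The function
$\chi^{-1}$ decreases strictly to zero at $K_c$, and by Lemma~2 it has Lipschitz
constant at most $2d$. For $|\alpha|\le\alpha_0=(1-\theta)/2$, define $K_\alpha$
by
\begin{equation}
\chi^{-1}(K_\alpha-\lambda p)=(1+\alpha)\kappa p .
\end{equation}
Then $K_\alpha$ decreases with $\alpha$, and $K_\alpha\to K_c$ as $p\to0$.

By Lemma~2 and (\ref{eq:balance}), $\chi^{-1}$ falls by at most
$(\theta+o(1))\kappa p$ between $K_\alpha-\lambda p$ and $\min\{K_\alpha,K_c\}$.
It therefore does not reach zero. For small $p$ we conclude that
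\begin{equation}
K_\alpha<K_c,\qquad\chi^{-1}(K_\alpha)\ge(1+\alpha-\theta-o(1))\,\kappa p .
\label{eq:gap}
\end{equation}
This is the step at which the shortcuts are shown to outweigh the dilution. It
also places $K_\alpha$ in the range where Lemmas 3--5 apply.

Put $\tau=K_c-K_{\alpha_0}+C_0p$ and
\begin{equation}
\rho=\tau+c(K_c)-c(K_c-\tau)+p\,E(K_{-\alpha_0}).
\end{equation}
By (\ref{eq:gap}), $p\chi(K_{-\alpha_0})$ is bounded, so (\ref{eq:E}) gives
$\rho\to0$. At $K=K_\alpha$ the quantities $\omega$, $pE(K)$, $\kappa(K)-\kappa$
and $\lambda(K)-\lambda$ are all $O(\rho)$. Hence
$K^\pm=K_\alpha-\lambda p+O(p\rho)$. The Lipschitz bound gives
$\chi^{-1}(K^\pm)=(1+\alpha)\kappa p+O(p\rho)$, and (\ref{eq:Lambda}) becomes
\begin{equation}
\Lambda_\pm=\frac1{1+\alpha}+O(\rho),
\end{equation}
uniformly in $\alpha$.

Take a sufficiently large constant $C_2$. For $\alpha=C_2\rho$ we have
$\Lambda_+<1$. For $\alpha=-C_2\rho$ we have $\Lambda_->1$ and
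$\Lambda_+<\Lambda_-^2$. Since $m$ increases with $K$, Lemma~5 gives
\[
K_{C_2\rho}\le K_c(p)\le K_{-C_2\rho}.
\]
This proves (\ref{eq:main}) with error $O(\rho)$. The bounds (\ref{eq:main2}) and
$K_c(p)<K_c$ follow from it and (\ref{eq:gap}).

For $d=2$ we use two published exact results. The first is
$\varepsilon'(K)=O(\ln[1/(K_c-K)])$~\cite{Onsager}. The second is~\cite{WMTB}
\begin{equation}
\chi(K)=C_+(1-K/K_c)^{-7/4}\,[1+O(K_c-K)],\qquad C_+=0.9625817\ldots
\label{eq:chi2}
\end{equation}
They give $\tau=O(p^{4/7})$ and $c(K_c)-c(K_c-\tau)=O(p^{4/7}\ln(1/p))$. Also
$\sum_b\Gamma_b=\varepsilon'$, and $K_c-K_{-\alpha_0}\ge p/C$ by (\ref{eq:gap}).
Thus $E(K_{-\alpha_0})=O(\ln(1/p))$ and $\rho=O(p^{4/7}\ln(1/p))$. The theorem is
proved. \qed

\subsection*{Shift Exponent $s$}

In 2-D, $K_c=\frac12\ln(1+\sqrt2)$, and at this point $\varepsilon=1/\sqrt2$ and
$t=c=\sqrt2-1$. Inserting (\ref{eq:chi2}) into (\ref{eq:main}) gives
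\begin{equation}
\frac{\Delta T_c}{T_c(0)}=(C_+\kappa\,p)^{4/7}-\frac\lambda{K_c}\,p
+O\big(p^{8/7}\ln(1/p)\big),
\label{eq:2d}
\end{equation}
with the following constants.
\begin{center}
\begin{tabular}{l|cccc}
 & $\kappa$ & $\lambda$ & $(C_+\kappa)^{4/7}$ & $\lambda/K_c$\\ \hline
$z$-preserving\ \ &\ \ $\frac83(\sqrt2-1)$\ \ &\ \ $\sqrt2/3$\ \ &\ \ 1.0357\ \ &\ \ 1.0697\\
W-S & $8(\sqrt2-1)^2$ & $2-\sqrt2$ & 1.1725 &\ \ 1.3293
\end{tabular}
\end{center}
Hence $s=4/7$. This rules out the hypothesis $s=1/\nu d$, which would give $1/2$.

In 3-D, (\ref{eq:main2}) shows that $\chi(K_c(p))$ is of exact order $1/p$. If
$\chi=(K_c-K)^{-\gamma+o(1)}$, then $\Delta T_c=p^{1/\gamma+o(1)}$. The accepted
estimate $\gamma\approx1.2371$~\cite{Bootstrap} gives $s\approx0.808$.

In every dimension, Lemma~2 gives $\chi\ge1/[2d(K_c-K)]$. It is known that
$\chi\le C(K_c-K)^{-1}\ln[1/(K_c-K)]$ for $d=4$~\cite{AG}, and that
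$\chi\le C(K_c-K)^{-1}$ for $d\ge5$~\cite{Aizenman}. Together with
(\ref{eq:main2}), these give
\begin{equation}
p/C\le\Delta T_c\le
\begin{cases}Cp\ln(1/p),&d=4,\\ Cp,&d\ge5.\end{cases}
\end{equation}
So $s=1$ for all $d\ge4$, with no further assumption.

The fitted exponents of~\cite{HJ} all lie below the asymptotic ones. This is the
direction in which the term $-\lambda p$ acts, and in 2-D its relative size
decays only as $p^{3/7}$. For the $z$-preserving model, the two explicit terms of
(\ref{eq:2d}) have a logarithmic slope of $0.50$ at $p=10^{-2}$. This comparison
is only indicative, since we have not estimated the constant in the remainder.

\subsection*{Comparison of the Rewiring Models}

The shortcut terms of the two models agree when the $z$-preserving value of $p$
exceeds the W-S value by the factor
\begin{equation}
\frac{\kappa_{\rm WS}}{\kappa_z}=\frac{(1+t)(1+t^2c^2)}{1+tc}.
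\end{equation}
This lies strictly between $1$ and $1+t$, so it is less than two in every
dimension. A pair of parallel links is thus worth more than one W-S link.

The dilution terms need not rescale by the same factor. On the square lattice,
however, the table shows that $\kappa_{\rm WS}/\kappa_z$ and
$\lambda_{\rm WS}/\lambda_z$ both equal $3(\sqrt2-1)\approx1.243$. The two
critical lines then collapse to both orders:
\begin{equation}
T_c^{z}\big(3(\sqrt2-1)\,p\big)=T_c^{\rm WS}(p)+O\big(p^{8/7}\ln(1/p)\big).
\end{equation}

\section{Conclusions}
\label{sec:conclusions}

For both rewiring models and all $d\ge2$, the critical temperature at small $p$
is fixed by the susceptibility, critical coupling and critical energy of the
regular lattice, through equation~(\ref{eq:main}). Weak rewiring always raises
$T_c$, even when every coordination number is preserved. The exponent predicted
by Hastings for added links survives the removal of bonds. In 2-D, that removal
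produces an explicit correction linear in $p$.

Several questions remain. The existence and value of $\gamma$ in 3-D, and the
exact power of the logarithm in 4-D, concern the regular lattice alone. Any
answer to them transfers to the rewired networks through (\ref{eq:main2}). We
have not treated rewiring probabilities of order one, nor the exponents $\beta$
and $\nu$ at fixed $p>0$.

\end{document}
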